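# The low-degree ovoids of $Q^+(5,q)$: a complete classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ovoid of the Klein quadric $Q^+(5,q)$ is described by two polynomials $f_1(X,Y)$ and $f_2(X,Y)$, of degree at most $d$ say. Bartoli, Durante and Grimaldi found necessary conditions on these polynomials when $f_1=Y+g(X)$ and $q>6.3(d+1)^{13/3}$. We determine all such ovoids for $q>2(d+1)^4$, in every characteristic and with no assumption on $f_1$ or $f_2$. They arise from an explicit list of ten families of flocks and twisted flocks, either directly or through a hyperbolic fibration.

## 1. Introduction

Let $q=p^\ell$ and let $Q^+(5,q)$ be the quadric $X_0X_5+X_1X_4+X_2X_3=0$. An *ovoid* of $Q^+(5,q)$ is a set of $q^2+1$ pairwise non-collinear points of the quadric. Under the Klein correspondence, ovoids are the line spreads of $\mathrm{PG}(3,q)$. Up to collineations, every ovoid has the form
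$$O_5(f_1,f_2)=\{(1,x,y,f_1,f_2,-xf_2-yf_1):x,y\in\mathbb F_q\}\cup\{(0,0,0,0,0,1)\},$$
where $f_i=f_i(x,y)$ are polynomials over $\mathbb F_q$.

Write $P=(x_1,y_1)$, $Q=(x_2,y_2)$, $u=x_1-x_2$, $v=y_1-y_2$ and $\Delta h=h(P)-h(Q)$. Put $\mathbf f=(-f_1,f_2)$ and
$$F(P,Q)=u\,\Delta f_2+v\,\Delta f_1=\det(P-Q,\Delta\mathbf f).\tag{1}$$
Then $O_5(f_1,f_2)$ is an ovoid if and only if $F(P,Q)\ne0$ for all distinct $P,Q\in\mathbb F_q^2$. Equivalently, $P\mapsto\mathbf f(P)-tP$ is bijective for every $t\in\mathbb F_q$.

Two pairs $(f_1,f_2)$ are *equivalent* if they are related by
$$\mathbf f(P)\mapsto cM^{-1}\mathbf f(MP+P_0)+c'P+P_1,$$
with $M\in\mathrm{GL}(2,q)$, $c\in\mathbb F_q^*$, $c'\in\mathbb F_q$ and $P_0,P_1\in\mathbb F_q^2$. Equivalent pairs give projectively equivalent sets.

Bartoli and Durante [3] used the hypersurface $F=0$ to classify the low-degree ovoids of $Q(4,q)$, which is the case $f_1=Y$. Bartoli, Durante and Grimaldi [4] treated $f_1=Y+g(X)$. They proved that a low-degree ovoid of this shape comes from a flock of the quadratic cone, and that its degrees satisfy one of six conditions. Infinitely many degree patterns remained open in characteristics 2 and 3, and for general $f_1$ only restrictions on the extreme terms were obtained.

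Two known constructions occur in our classification.

**Type I.** Let $\sigma\ge1$ be a power of $p$, and take $f_1=Y^\sigma+g(X^\sigma)$ and $f_2=f(X^\sigma)$. Substituting $v=tu$ in (1) shows that we get an ovoid exactly when
$$H_t(X)=f(X)+tg(X)+t^{\sigma+1}X$$
permutes $\mathbb F_q$ for all $t\in\mathbb F_q$. For $\sigma=1$ this is a flock of the quadratic cone. For $\sigma>1$ it is a *flokki* in the sense of Kantor and Penttila [9]; see also [6].

**Type II.** Identify $\mathbb F_q^2$ with $\mathbb F_{q^2}$, write $\bar z=z^q$, and take $\mathbf f(z)=\phi(z\bar z)z$ with $\phi\in\mathbb F_{q^2}[X]$. Taking norms shows that we get an ovoid exactly when $X(t-\phi)(t-\bar\phi)$ permutes $\mathbb F_q$ for all $t\in\mathbb F_q$. This is the correspondence between flocks and hyperbolic fibrations of Baker, Ebert and Penttila [2].

**Table 1.** Here $a,b,c,\nu\in\mathbb F_q$ and $c\nu\ne0$. In rows 5, 6, 7 and 10, $\nu$ is a non-square.

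| | Name | $\sigma$ | $g$ | $f$ | Restrictions |
|---|---|---|---|---|---|
| 1 | Elliptic quadric if $\sigma=1$; Hughes–Kleinfeld and Knuth type | any | $aX$ | $bX$ | $t^{\sigma+1}+at+b$ has no root in $\mathbb F_q$ |
| 2 | Kantor–Knuth if $\sigma=1$; Dickson type | any | $0$ | $-\nu X^\tau$ | $\tau>1$ a power of $p$; $\nu$ not a $\gcd(\sigma+1,\tau-1)$-th power |
| 3 | Fisher–Thas–Walker | 1 | $X^2$ | $X^3/3$ | $q\equiv2 \pmod 3$ |
| 4 | Kantor–Payne | 1 | $-X^3$ | $X^5/5$ | $q\equiv\pm2\pmod 5$ |
| 5 | Kantor | 1 | $X^2$ | $\nu X^5+X^3/3+\nu^{-1}X$ | $p=5$ |
| 6 | Ganley | 1 | $X^3$ | $-\nu X^9-\nu^{-1}X$ | $p=3$ |
| 7 | Law–Penttila | 1 | $X^4+\nu X^2$ | $-\nu^{-1}X^9+X^7+\nu^2X^3-\nu^3X$ | $p=3$ |
| 8 | Kantor–Penttila | 2 | $X^5$ | $X^7$ | $p=2$, $3\nmid\ell$ |
| 9 | | 2 | $cX^2$ | $\nu X^4+c^3\nu^{-1}X$ | $p=2$, $\nu$ a non-cube |
| 10 | | 3 | $-\nu cX^3$ | $\nu^2X^9-\nu c^2X$ | $p=3$ |

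**Main Theorem.** *Let $f_1,f_2\in\mathbb F_q[X,Y]$ have degree at most $d$, and let $q>2(d+1)^4$. Then $O_5(f_1,f_2)$ is an ovoid of $Q^+(5,q)$ if and only if $(f_1,f_2)$ is equivalent to one of the following:*

1. *the pair of type I given by a row of Table 1;*
2. *a pair of type II such that $X(t-\phi)(t-\bar\phi)=H_t(X+x_0)-H_t(x_0)$, for some $x_0\in\mathbb F_q$ and some row of Table 1 with $\sigma=1$.*

*If $O_5(f_1,f_2)$ is an ovoid with $f_1=Y+g(X)$, then the first alternative holds with $\sigma=1$.*

**Remark 1.1.** In the setting of [4], the degrees $(\deg f_1,\deg f_2)$ can therefore only be $(1,p^j)$, $(2,3)$, $(3,5)$, $(2,5)$, $(3,9)$ or $(4,9)$. In particular, the two sporadic cases left open there for $p=7$ do not occur. Rows 9 and 10 give semifield spreads. We have not found them in the literature, but we do not address their isotopy with known semifields.

**Remark 1.2.** We do not determine the optimal degree range. The Tits ovoid has $f_1=Y$ and degree $\sqrt{2q}+1$, and it does not come from a flock. So the exponent $4$ cannot be lowered below $2$.

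## 2. Link with algebraic varieties

Let $\mathbb K=\overline{\mathbb F}_q$. A *rational factor* is an absolutely irreducible factor defined over $\mathbb F_q$. *Conjugates* are taken under the $q$-Frobenius map on coefficients. For a univariate polynomial $h$, put $\delta h=(h(x_1)-h(x_2))/(x_1-x_2)$.

**Theorem 2.1** ([8], [5, Section 3]). *Let $G\in\mathbb F_q[X_1,\dots,X_s]$ be absolutely irreducible of degree $e$. The proportion of $(a,b,c)\in\mathbb F_q^{3s-2}$ for which*
$$G(X+a_1,\ b_2X+c_2Y+a_2,\ \dots,\ b_sX+c_sY+a_s)$$
*is not absolutely irreducible is at most $(\frac32e^4-2e^3+\frac52e^2)/q$.*

**Lemma 2.2.** *If moreover $q>2e^4$ and $L$ is a non-zero linear form not proportional to $G$, then $G$ has an $\mathbb F_q$-rational zero with $L\ne0$.*

*Proof.* We may assume $e\ge2$. A proportion at most $e/q$ of the substitutions lower the degree, and a proportion at most $1/q$ have $L(a)=0$. So some substitution gives an absolutely irreducible plane curve of degree $e$, with $L(a)\neq0$. By the Weil bound for singular curves [1], this curve has at least $q+1-(e-1)(e-2)\sqrt q>2e$ rational points. At most $2e$ of them lie at infinity or on $L=0$. ∎

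Let $D_n(X,a)$ be the Dickson polynomial, so that $D_n(X,0)=X^n$. For $p\nmid n$, the polynomial $\delta D_n$ splits over $\mathbb K$ into factors of degree at most 2.

**Theorem 2.3** (Fried; see [7], [10]). *Let $h$ be a polynomial over a finite field, of degree prime to $p$. If $\delta h$ has no absolutely irreducible factor over that field, then $h$ is a composition of linear polynomials and Dickson polynomials of prime degree.*

An *initial form* of a polynomial is its extreme homogeneous part for some weights on $\mathbb F_q$-rational linear coordinates. This operation may be iterated.

**Lemma 2.4.** *If $G$ has no rational factor, then no initial form of $G$ has a simple rational factor.*

*Proof.* Initial forms are multiplicative. A rational polynomial dividing the initial form of an irreducible factor of $G$ also divides the initial form of its conjugate, which is a different factor. ∎

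**Lemma 2.5.** *Let $G=G_1\cdots G_r$ be a product of polynomials over a field whose leading forms, for some positive weights, are pairwise coprime. Then every $R$ in the ideal $(G/G_1,\dots,G/G_r)$ can be written as $\sum R_iG/G_i$ with no summand of weight larger than that of $R$. The analogous statement holds for lowest forms.*

*Proof.* Suppose that the extreme terms of $\sum R_iG/G_i$ cancel. By coprimality, the corresponding parts of the $R_i$ are $S_i\hat G_i$, where $\hat G_i$ is the extreme form of $G_i$ and $\sum S_i=0$. Replace $R_i$ by $R_i-S_iG_i$ and repeat. ∎

## 3. General results

In this section and in Section 5, $O_5(f_1,f_2)$ is an ovoid and $q>2(d+1)^4$. By Lemma 2.2, applied with $L=u$ or $L=v$, the polynomial $F$ has no rational factor. Write $F=F_1\cdots F_r$ with each $F_i$ absolutely irreducible. Each $F_i$ is conjugate, up to a scalar, to another factor that is not proportional to it.

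The part of $F$ of degree $a$ in $(x_1,x_2)$ and degree $b$ in $(y_1,y_2)$ has the shape
$$F_{a,b}=\lambda\,u\,\Delta(x^{a-1}y^b)+\mu\,v\,\Delta(x^ay^{b-1}).\tag{2}$$
In particular, $F$ determines $\mathbf f$ up to a summand $c'P+P_1$. Put $A=\deg F(x_1,0;x_2,0)$ and $B=\deg F(0,y_1;0,y_2)$. The ovoid condition gives $A,B\ge2$.

**Proposition 3.1.** *If $a/A+b/B>1$, then $F_{a,b}=0$.*

*Proof.* Otherwise some $F_{a,b}$ with $a,b\ge1$ is an initial form of $F$. If $\mu=0$ or $a=b=1$, then $u$ is a simple factor of it. If $\lambda=0$, then $v$ is a simple factor. In the remaining case we may assume $a\ge2$ by symmetry. The coefficient of $x_1^a$ is then $y_1^{b-1}((\lambda+\mu)y_1-\mu y_2)$, whose last factor is simple. Each case contradicts Lemma 2.4. ∎

After a linear change of coordinates over $\mathbb F_q$, one of the following holds:

- **(W)** $A>B$;
- **(H)** $A=B$, and the top homogeneous part of $xf_2+yf_1$ has no linear factor over $\mathbb F_q$.

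Indeed, if $A=B$ and such a factor exists, taking it as $x$ gives (W).

Write $A=\gamma\alpha$ and $B=\gamma\beta$ with $\gamma=\gcd(A,B)$. Give $x$ weight $\beta$ and $y$ weight $\alpha$, and denote leading forms by hats. Then $F$ has weight $W=\gamma\alpha\beta$. Put
$$\Phi=\hat F(P,0)=x\hat f_2+y\hat f_1,\qquad \Phi_i=\hat F_i(P,0).$$
Since $\Phi=\prod\Phi_i$ involves both $x^A$ and $y^B$, each $\Phi_i$ is a non-constant form in $x^\alpha,y^\beta$. Hence $\gamma\ge r\ge2$. Moreover, $\Phi_i$ is the leading form of $F_i$ as a polynomial in $P$.

**Proposition 3.2.** *Suppose that $B\ge3$ and that two of the $\Phi_i$ have a common factor. Then $A=B=2k+2$. Moreover, for a suitable identification of $\mathbb F_q^2$ with $\mathbb F_{q^2}$, the top homogeneous part of $\mathbf f$ is $c(z\bar z)^kz$ with $c\notin\mathbb F_q$.*

*Proof.* Only leading forms are involved, so we write $F,f_1,f_2$ for $\hat F,\hat f_1,\hat f_2$. We have
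$$F=\Phi(P)-x_2f_2(P)-y_2f_1(P)-x_1f_2(Q)-y_1f_1(Q)+\Phi(Q).\tag{3}$$

**Case (W).** Put $D=\gcd(f_1,f_2)$, $f_i=Dh_i$ and $\Phi=D\Theta$. Note that $x\nmid f_1$. Also $x\mid f_2$, because $\alpha\geq 2$. Let $\eta=y^\beta-cx^\alpha$ be an irreducible factor of $\Phi$, and let $E$ be the curve $\eta=0$ with the origin removed. We show that $\eta$ divides only one $\Phi_i$.

(i) Suppose $\eta\mid\Theta$. Then $\eta\nmid h_2$, and the multiplicity $e$ of $\eta$ in $D$ is less than $\gamma$. The local ring of $\mathbb A^4$ along $E\times\{0\}$ has regular parameters $\eta(P),x_2,y_2$. If $e=0$, then $F$ has order one in this ring by (3), and we are done.

If $e>0$, give these parameters the weights $(W-\alpha-\beta)/e$, $\beta$ and $\alpha$. The first weight exceeds $\beta$, because $e\le\gamma-1$ and $\alpha(B-1)>B$. By (3), the lowest form of $F$ is
$$c_1\eta^ex_2+c_2f_1(x_2,y_2),\qquad c_1,c_2\in\mathbb K(E)^*.$$
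This is irreducible, by Eisenstein's criterion at $x_2$ applied to the reciprocal polynomial in $\eta$. So only one $\hat F_i$ is a non-unit in the local ring.

(ii) Suppose $\eta\nmid\Theta$, so that $\eta\mid D$. If $h_1$ were constant, then $\Theta$ would be linear in $y$. It would then be a rational factor of $\Phi$, and so divide two of the $\Phi_i$, contrary to (i). Hence $h_1$ vanishes at the origin, and so does $h_2$, which has larger weight. Put $\Pi=uh_2(Q)+vh_1(Q)$, so that
$$F=D(P)\bigl(uh_2(P)+vh_1(P)\bigr)-D(Q)\Pi.\tag{4}$$

Parametrize $E$ by $(x_0s^\beta,y_0s^\alpha)$. On $E\times\mathbb A^2$ we have
$$\Pi=y_0h_1(Q)s^\alpha+x_0h_2(Q)s^\beta-\Theta(Q).$$
This polynomial in $s$ is primitive. At $x_2=0$ it becomes $h_1(0,y_2)(y_0s^\alpha-y_2)$, which has the same degree in $s$ and is irreducible over $\mathbb K(y_2)$. So $\Pi$ cuts out an irreducible surface $\Sigma$ in $E\times\mathbb A^2$. By (4), the restriction of $F$ to $E\times\mathbb A^2$ vanishes simply on $\Sigma$. Thus exactly one $\hat F_i$ vanishes on $\Sigma$.

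Now let $\eta\mid\Phi_j$ and $P_0\in E$. The variety $\hat F_j=\Pi=0$ has a component of dimension at least 2 through $(P_0,0)$. At that point the bracket in (4) equals $\Theta(P_0)\ne0$. So $\eta(P)$ vanishes on the component, which is therefore the closure of $\Sigma$. Hence $j=i$.

**Case (H).** Let $L$ be a linear factor common to two of the $\Phi_i$. Then $F$ is singular along $\{L=0\}\times\{0\}$, so $L$ divides $f_1$ and $f_2$ by (3). Since $L$ is not rational, its multiplicity in $\Phi$ is at most $A/2$.

Choose coordinates over $\mathbb K$ with $L=y$, and take the non-zero part $F_{a,b}$ with $b$ minimal. Then $1\le b\le a$, and $b\ge2$ if $\mu\ne0$. If $\lambda+\mu=0$, then $y^{b+1}\mid\Phi$, so $b<a$. The polynomial $F_{a,b}$ is a product of parts of the $F_i$, having the same degrees as the $F_i$. By conjugation, each of these degrees occurs at least twice.

If $M$ is a power of a primitive monomial $M_0$, then every irreducible factor of $\Delta M$ has the form $M_0(P)-\zeta M_0(Q)$.

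- If $\lambda\mu=0$, then $F_{a,b}$ is a linear form times $\Delta M$, with $\deg M_0\ge2$.
- If $\lambda+\mu=0$, then $F_{a,b}=\lambda(x_1y_2-x_2y_1)\Delta(x^{a-1}y^{b-1})$, with $\deg M_0\ge3$.

In both cases exactly one $F_i$ has degree not divisible by $\deg M_0$, which is impossible. So $\lambda\mu(\lambda+\mu)\ne0$ and $b\ge2$.

Suppose $a>b$. Putting $x_2=y_2=1$, we obtain from $F_{a,b}$ the plane curve
$$x^{a-1}y^{b-1}\bigl((\lambda+\mu)xy-\lambda y-\mu x\bigr)=\lambda x+\mu y-\lambda-\mu.$$
Let $\Lambda$ be the line on which the right side vanishes. The point $(0,1+\lambda/\mu)$ is a simple point of the curve, and $\Lambda$ meets the curve there with multiplicity $a-1$. So some $F_i$ has degree at least $a-1\ge(A-1)/2$. This forces $r=2$, with two conjugate factors, and both vanish on the diagonal $P=Q$. The part of $F_i$ therefore also passes through $(1,1)\in\Lambda$. Hence $\deg F_i\ge a>A/2$, a contradiction.

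So $a=b=k+1$ with $k\geq1$. Then $\Phi$ is a scalar multiple of $(L\bar L)^{k+1}$, and $\mathbf f=(L\bar L)^kMP$ for a matrix $M$. Since $\det(P,MP)$ is a non-zero multiple of $L\bar L$, the matrix $M$ acts on $z=L(P)$ as multiplication by some $c\notin\mathbb F_q$. ∎

We next study $F$ along the diagonal. Let $\sigma$ be the largest power of $p$ for which
$$\mathbf f=h\cdot(x,y)+\mathbf g,\tag{5}$$
with $h$ and the entries of $\mathbf g$ in $\mathbb F_q[x^\sigma,y^\sigma]$. It exists because $F\ne0$. For $\sigma=1$ we take $h=0$. Regard $F$ as a polynomial in $u,v$ over $\mathbb F_q[x_2,y_2]$, and let $\Omega(u,v)$ be its lowest homogeneous part.

**Lemma 3.3.** *The form $\Omega$ has degree $\sigma+1$ and involves only $u^{\sigma+1},u^\sigma v,uv^\sigma,v^{\sigma+1}$. Moreover, $A\equiv B\equiv1\pmod\sigma$ and $B\ge\sigma+1$.*

*Proof.* We have $F=\det\bigl((u,v),\ (\Delta h)Q+\Delta\mathbf g\bigr)$. So only degrees $j\sigma+1$ with $j\ge1$ occur. The part of degree $\sigma+1$ is
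$$\det\bigl((u,v),\ u^\sigma(\partial_1h\,Q+\partial_1\mathbf g)+v^\sigma(\partial_2h\,Q+\partial_2\mathbf g)\bigr),$$
where $\partial_1,\partial_2$ are the derivatives with respect to $x^\sigma,y^\sigma$. Suppose that it vanishes.

If $\sigma>1$, all these derivatives vanish, since $1,x,y$ are independent over $\mathbb F_q[x^\sigma,y^\sigma]$. If $\sigma=1$, the Jacobian of $\mathbf f$ is a scalar matrix $h_0I$. Comparing mixed derivatives shows that $h_0$ has zero differential, and then so does $\mathbf f-h_0\cdot(x,y)$. Both cases contradict the maximality of $\sigma$. ∎

**Lemma 3.4.** *If the $\Phi_i$ are pairwise coprime, then $\Omega\in(F/F_1,\dots,F/F_r)$.*

*Proof.* The $F_i$ are pairwise coprime. Put $Q_s=Q+s(P-Q)$ and $\psi(s)=\det(P-Q,\mathbf f(Q_s))$. Since $F(Q_s,Q)=s(\psi(s)-\psi(0))$, we get
$$F(P,Q_s)=(1-s)(\psi(1)-\psi(s))\equiv(1-s)F-s^\sigma\Omega\pmod{s^{\sigma+1}}.$$
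Suppose that
$$F_i(P,Q_s)\equiv U_iF_i+s^jR_i\pmod{s^{j+1}}$$
for all $i$, with polynomials $U_i\equiv1\pmod s$. This holds for $j=1$. Multiply these congruences and compare the coefficients of $s^j$ modulo $F$.

If $j<\sigma$, we find $F\mid\sum R_iF/F_i$. So $F_i\mid R_i$, and we can pass to $j+1$. At $j=\sigma$ we obtain $\Omega\equiv-\sum R_iF/F_i\pmod F$. ∎

**Proposition 3.5.** *If the $\Phi_i$ are pairwise coprime, then $B=\sigma+1$.*

*Proof.* Apply Lemmas 2.5 and 3.4 to polynomials in $P$ over $\mathbb K(x_2,y_2)$. Every $F_i$ has weight at most $W/2$, so $\Omega$ has weight at least $W/2$ in $P$.

In case (H) we can choose the coordinates so that $\Omega(0,1)\ne0$. Suppose that $\Omega(0,1)=0$ in case (W). By Lemmas 2.4 and 3.3, $\Omega$ is then a multiple of $u^{\sigma+1}$, so $A\le2\sigma+2$. This leaves $(A,B)=(2\sigma+1,\sigma+1)$ or $(4,3)$, contrary to $\gamma\ge2$.

So $\Omega(0,1)\ne0$, and the weight of $\Omega$ gives $B\le2\sigma+2$. If $B=2\sigma+1$, then
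$$F(x,y+v;x,y)=v^{\sigma+1}\bigl(\Omega(0,1)+cv^\sigma\bigr)$$
with a constant $c\ne0$. This has a rational zero with $v\ne0$, which is impossible. It remains to exclude $(\sigma,B)=(1,4)$.

In that case $\Omega$ has weight exactly $W/2$. So $r=2$ and $\Omega=c_1F_1+c_2F_2$ with $c_i\in\mathbb K(x_2,y_2)$. Both $F_i$ vanish on the diagonal. Scale so that
$$f_1=y^3+e_2(x)y^2+e_1(x)y+e_0(x),\qquad F_i(x,y+v;x,y)=v(v+\varepsilon_i).$$
Then $\varepsilon_1+\varepsilon_2=3y+e_2$ and $\varepsilon_1\varepsilon_2=3y^2+2e_2y+e_1\ne0$.

If $p\ne3$, these equations give $\varepsilon_i=(1-\omega^i)(y+e_2/3)$, with $\omega$ a primitive cube root of unity. If $p=3$, the conjugates $\varepsilon_i$ must both be free of $y$, so $e_2=0$ and $\varepsilon_2=-\varepsilon_1$. In both cases $\rho=\varepsilon_2/\varepsilon_1$ is a constant different from $0$ and $1$.

Let $l_i$ be the part of $F_i$ that is linear in $(u,v)$. Then $c_1l_1+c_2l_2=0$, so $l_2=\rho l_1$ and $\Omega=\rho l_1^2$. Consequently
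$$F_2-\rho F_1=(1-\rho)(v-\kappa(Q)u)^2$$
for some $\kappa$. Up to scalars, this is the only element of $\langle F_1,F_2\rangle_{\mathbb K}$ that vanishes doubly on the diagonal. The interchange of $P$ and $Q$ preserves this span, so $\kappa$ is constant. After a linear substitution over $\mathbb K$ we have $\kappa=0$.

Now $\Omega$ is a multiple of $v^2$, which means $\partial_xf_2=0$ and $\partial_xf_1=-\partial_yf_2$. Also $F\equiv\rho F_1^2\pmod{v^2}$. Put $m=\partial_yf_2$ and $\chi=f_1+xm$, so that $\partial_x\chi=0$. Write
$$F_1(x_1,y+v;x_2,y)\equiv R_0+vR_1\pmod{v^2},$$
where $u\nmid R_1$ because $\varepsilon_1\neq0$. Let $\Delta_x$ denote differences in $x$ alone. Comparing coefficients of $1$ and $v$ gives
$$\rho R_0^2=u\,\Delta_xf_2,\qquad 2\rho R_0R_1=\Delta_x\chi-x_2\Delta_xm.$$

Here $R_0\ne0$, since $F_1$ is irreducible. Let $\tau>1$ be the largest power of $p$ with $f_2\in\mathbb K[x^\tau,y]$. The first equation shows that $p$ is odd and that $R_0$ has $u$-adic order $(\tau+1)/2$. Since $u^\tau\mid\Delta_xm$, the second shows that $\Delta_x\chi$ has this same order. But the order of $\Delta_x\chi$ is a positive power of $p$, a contradiction. ∎

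**Proposition 3.6.** *If $B=\sigma+1$, in particular if $B=2$, then $(f_1,f_2)$ is equivalent to a pair of type I with parameter $\sigma$.*

*Proof.* By Proposition 3.1 and (5), after scaling we have
$$f_1=y^\sigma+g_0(x)-xh(x),\qquad f_2=f_0(x)+y^\sigma b(x)+yh(x),$$
with $g_0,f_0,b,h\in\mathbb F_q[x^\sigma]$. Hence
$$F=G(v)+u\,(y_2^\sigma\Delta b+y_2\Delta h),$$
where $G$ is monic of degree $\sigma+1$ over $\mathbb F_q[x_1,x_2]$. A sum of two polynomials in separate variables, with coprime positive degrees, is absolutely irreducible. So $b$ and $h$ are constant.

Adding a multiple of $P$ to $\mathbf f$ removes $h$, and it removes $b$ when $\sigma=1$. When $\sigma>1$, the substitution $y\mapsto y-bx$ removes $b$. ∎

## 4. Type I

For $f,g\in\mathbb F_q[X]$, put
$$\Psi=\delta H_t=t^{\sigma+1}+t\,\delta g+\delta f.$$
We drop terms of $H_t$ that are free of $X$. We also allow the substitutions $H_t(X)\mapsto cH_{at+b}(a'X+x_0)$ over $\mathbb F_q$, where $aa'\ne0$, $b=0$ if $\sigma>1$, and $c$ keeps the coefficient of $t^{\sigma+1}X$ equal to 1. These are equivalences of pairs of type I.

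**Theorem 4.1.** *If $\Psi$ has no rational factor, then up to these substitutions $(\sigma,g,f)$ has the shape of a row of Table 1, with $\nu$ as prescribed in rows 5–7, 9 and 10.*

No assumption on the size of $q$ is needed here. Note that $f\ne0$, since otherwise $t\mid\Psi$. Let $n=\deg f$ and $m=\deg g$, and let $\kappa$ be the leading coefficient of $f$. Let $\tau$ and $\rho$ be the largest powers of $p$ with $f\in\mathbb F_q[X^\tau]$ and $g\in\mathbb F_q[X^\rho]$, where $\rho=\infty$ if $g=0$. Then $\delta f$ is $u^{\tau-1}$ times the $\tau$-th power of a squarefree polynomial prime to $u$.

**Lemma 4.2.**

1. *We have $(\sigma+1)(m-1)\le\sigma(n-1)$ and $\rho\ge\tau$.*
2. *If $n>1$ and $p\nmid n$, then Theorem 2.3 applies to $H_{t_0}$ for infinitely many $t_0\in\mathbb K$.*
3. *If $n\ge5$ is a prime other than $p$, then $H_t=\kappa D_n(X+s,a)$, where $s,a\in\mathbb F_q[t]$ and $\deg s\le1$. If moreover $m\le n-2$, then $s$ is constant, $\deg a=1$ and $n=2\sigma+3$.*

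*Proof.* (1) Let $o$ be the $u$-adic order, or minus the degree. If $(\sigma+1)o(\delta g)<\sigma\,o(\delta f)$, then for a suitable weight of $t$ the initial form of $\Psi$ comes from $t\,\delta g$ alone. This contradicts Lemma 2.4. The degree gives the first inequality. The order gives $(\sigma+1)(\rho-1)\ge\sigma(\tau-1)$, which fails if $\tau\ge2\rho$.

(2) Take $t_0\in\mathbb F_{q^j}$ with $j$ prime to $(\sigma+1)!$. Over this field $\Psi$ still has no absolutely irreducible factor. Since $m<n$, the leading form of $\Psi(t_0)$ is $\kappa\,\delta X^n$, which is squarefree. An absolutely irreducible factor of $\Psi(t_0)$ over $\mathbb F_{q^j}$ would be repeated, so there is none.

(3) By (2), the formula holds for infinitely many values of $t$. The coefficients of $X^{n-1}$ and $X^{n-2}$ determine $s$ and $a$ as polynomials in $t$, so it holds identically. If $m\le n-2$, then $s$ is constant and we may translate it to $0$. Then $\deg a\le1$, and the coefficient of $X$ is $\pm n\kappa a^{(n-1)/2}$. This must have degree $\sigma+1$ in $t$. ∎

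The case $n=1$ gives row 1. From now on $n>1$.

### 4.1. $\sigma=1$

Here $\Psi=(t-t_1)(t-t_2)$, with conjugate polynomials $t_i(x_1,x_2)$ of degree $k$. Thus $n=2k+1$ and $m\le k+1$.

**Suppose $p\nmid n$.** The leading form of $t_i$ is squarefree, so $t_i$ is not a polynomial of degree greater than 1 in another polynomial. By the Bertini–Krull theorem [11], $t_0-t_i$ is irreducible for all but finitely many $t_0\in\mathbb K$. By Lemma 4.2(2), $\delta H_{t_0}$ has a factor of degree at most 2 for infinitely many $t_0$, coming from the innermost Dickson polynomial. Hence $k\le2$.

If $k=1$, write $H_t=\kappa D_3(X+s,a)$. The conic $\delta H_t=0$ is degenerate for every $t$, so $a=0$. Normalizing $s=t$ gives row 3. If $k=2$, Lemma 4.2(3) gives row 4.

**Suppose $p\mid n$.** Then $p$ is odd. The polynomial $R=u(t_1-t_2)$ is conjugate to $-R$ and satisfies
$$R^2=(\Delta g)^2-4u\,\Delta f.\tag{6}$$
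If $m\geq2$, normalize $g=\sum g_iX^i$ to be monic with $g_1=0$, and put
$$E_c(x)=(x^m-1)^2-c(x-1)(x^{2m-1}-1).$$
The analysis of $E_c$ below adapts computations in [4, Section 6].

Suppose first that $m=k+1$. Taking leading forms in (6) shows that $E_c$ is a square for some $c\ne0$. Since $2m\equiv1\pmod p$, we have
$$E_c-(x-1)E_c'=(x^m-1)(x^{m-1}-1).$$
A root $x\ne1$ of $E_c$ is a multiple root, so $x^m=1$ or $x^{m-1}=1$. The first gives $E_c(x)\ne0$. The second forces $c=1$, but $E_1=x(x^{m-1}-1)^2$ is not a square. The root $1$ is exactly double, so $\deg E_c=2$. This is impossible, since $x^{2m-1}$ occurs in $E_c$.

Hence $m\le k$. Then $u\,\Delta X^n$ is a square, so $n$ is a power of $p$. If $m\le1$, we may take $g=0$. Then $\delta f$ is a square over $\mathbb K$, so $f=\kappa X^n$, which is row 2.

Now let $m\ge2$, so that $n\ge5$. Write $R=\sqrt\nu\,(u^{k+1}+R_1)$, where $\nu=-4\kappa$ is a non-square, $\deg R_1\le k$ and $u\mid R_1$. By (6),
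$$\text{the coefficient of }x_1^ix_2^j\text{ in }R^2\text{ is }-2g_ig_j\qquad(i,j\ge2),\tag{7}$$
and
$$\nu(2u^{k+1}R_1+R_1^2)=(\Delta g)^2-4u\,\Delta(f-\kappa X^n).$$
The right side is non-zero, and its leading form is divisible by $u^{k+2}$. For $j<n$, the $u$-adic order of $u\,\Delta X^j$ is at most $n/p+1<k+2$. So this leading form is the homogenization of some $E_c$, and $E_c$ vanishes at $1$ to order at least $k+2$. The coefficient of $(x-1)^2$ gives $c(2m-1)=m^2$. In particular $p\nmid2m-1$.

If $p\nmid m(m-1)$, then $p>3$, and the coefficient of $(x-1)^4$ is $-m^2(m-1)^2/12\ne0$. Hence $n=5$ and $m=2$.

Otherwise, let $e\in\{0,1\}$ satisfy $p\mid m-e$, and let $\pi$ be the $p$-part of $m-e$. Then $c=e$ and $E_c=x^e(x^{m-e}-1)^2$, so $2\pi\ge(n+3)/2$. Since $\pi\le m\le k$, we get $p=3$, $n=3\pi$ and $m=\pi+e$. The leading form of $R_1$ is therefore a multiple of $(x_1x_2)^eu^{(\pi-1)/2}$.

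Suppose $\pi\ge9$ and put $j=\pi-3+2e$. Since $x_1^\pi-x_2^\pi$ divides $u^{k+1}$, a monomial with both exponents less than $\pi$ has the same coefficient in $R^2$ as in $\nu R_1^2$. As $u^{\pi-1}=\sum_i x_1^ix_2^{\pi-1-i}$, the monomial $x_1^jx_2^{2+2e}$ occurs in $R_1^2$. By (7) we get $g_j\ne0$, and then $(x_1x_2)^j$ occurs in $R_1^2$ too. But $2j>\pi-1+4e=\deg R_1^2$. So $\pi=3$.

Three cases remain. In each of them $R$ is antisymmetric in $x_1,x_2$, and $f$ is recovered from (6) by putting $x_2=0$.

- If $(n,m)=(5,2)$, then $R_1=cu$, and (7) gives $\nu c=-1$. This is row 5.
- If $(n,m)=(9,3)$, then $R_1=cu$, and (7) gives $\nu c=-1$ and $g_2=0$. This is row 6.
- If $(n,m)=(9,4)$, then after a translation $R_1=cu(x_1x_2+c_0)$. Now (7) gives $\nu c=-1$, $g_3=0$, $c_0=c$ and $g_2=-c$. This is row 7, with $\nu^{-1}$ in place of $\nu$.

### 4.2. $\sigma>1$

If $n=\tau$, then Lemma 4.2(1) forces $g=0$, which is row 2. So assume $n>\tau$. Let $\pi\ne u$ be any irreducible factor of $\delta f$ over $\mathbb K$. It has multiplicity $\tau$.

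If $\pi\mid\delta g$, then $\pi^\tau\mid\delta g$, since $\rho\ge\tau$. The $\pi$-adic Newton polygon of $\Psi$ is then a single segment of slope $-\tau/(\sigma+1)$, so $\Psi$ is absolutely irreducible. Hence $\pi\nmid\delta g$.

By Hensel's lemma, $\Psi$ has a root $t_0$ of valuation $\tau$ in the $\pi$-adic completion of $\mathbb K(x_1,x_2)$. The other roots are $t_0+1/z$, where
$$(t_0^\sigma+\delta g)z^\sigma+t_0z+1=0.$$
These $z$ form a coset of $\mathbb F_\sigma z_0$, where $z_0^{\sigma-1}$ lies in the completion and has valuation $\tau$. As $\tau$ is prime to $\sigma-1$, some Galois automorphism multiplies $z_0$ by a generator of $\mathbb F_\sigma^*$. For $\sigma>2$ it has a cycle of length $\sigma-1$ on the roots.

Every irreducible factor of $\Psi$ has degree at most $(\sigma+1)/2$ in $t$. So either $\sigma=2$ and there are three conjugate linear factors, or $\sigma=3$ and there are two conjugate quadratic factors.

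On the curve $\pi=0$ we have $\Psi=t(t^\sigma+\delta g)$. So at least two factors of $\Psi$ vanish where $t^\sigma=-\delta g$. These points are singular on $H_t(x_1)=H_t(x_2)$, and therefore
$$t^{\sigma+1}+tg'(x_1)+f'(x_1)=0\qquad\text{when }\pi=0\text{ and }t^\sigma=-\delta g.\tag{8}$$
If $\tau>1$, then $f'=g'=0$, so (8) gives $\pi\mid\delta g$. Hence $\tau=1$.

Consider the $n$ points $(x,g(x))$, where $x$ runs over a generic fibre of $f$. If they are collinear, then $g$ is linear because $m<n$, and (8) gives $f'=0$, a contradiction. By (8), each of these points lies on at most $\sigma+1$ lines joining it to the others. Projecting from a point off a line shows that each line contains at most $\sigma+1$ of the points. Thus
$$n\le\sigma^2+\sigma+1.$$

**The case $\sigma=2$.** Here $\delta f$ is a product of three conjugates, so $n\in\{4,7\}$.

If $n=7$, then $m\le5$, and Lemma 4.2(3) gives $H_t=\kappa(X^7+aX^5+a^3X)$ with $a=a_0+a_1t$. There is no term in $t^2$, so $a_0=0$. This is row 8.

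If $n=4$, the roots of $\Psi$ have the form $\alpha_iu+\beta_i$, with $\sum\alpha_i=\sum\beta_i=0$. So $\delta f$ and $\delta g$ are polynomials in $u$. Since $\delta X^3$ is not a multiple of $u^2$, neither has a term in $u^2$. It follows that $\alpha_i=\omega^i\theta$ and $\beta_i=\omega^{-i}\beta$, with $\omega$ a primitive cube root of unity. Hence $\delta g=\theta\beta u$ and $\delta f=\theta^3u^3+\beta^3$. The factors correspond to the cube roots of $\nu=\theta^3$, so $\nu$ is a non-cube. This is row 9.

**The case $\sigma=3$.** Write
$$\Psi=(t^2+at-a^2-c)(t^2-at-a^2+c),\qquad\delta g=-ac,\qquad\delta f=a^4-c^2,$$
where conjugation changes the signs of the non-zero polynomials $a$ and $c$. Then $n$ is odd and at most 13.

For $n=7,11,13$, Lemma 4.2(1) gives $m\le n-2$. For $n=5$, the coefficient of $X^2$ in $\kappa D_5(X+s,a')$ is $\kappa s^3$. So $s$ is constant, and again $m\le n-2$. In all four cases Lemma 4.2(3) gives $n=9$, a contradiction.

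So $n\in\{3,9\}$, and the leading forms of both $a^2\pm c$ are multiples of $u^{(n-1)/2}$. If $n=3$, then $a$ is constant and $\delta g$ has leading form proportional to $u$. This is impossible, since $\delta g$ is symmetric.

Let $n=9$, so that $m\le7$. Since $u^4\nmid\delta X^m$, we have $\deg c\le3$. Thus $a=\theta u^2+a_1+a_0$, with $\theta\neq0$ and $a_i$ homogeneous of degree $i$. From $\delta g=-ac$ we get $m\in\{3,6\}$, and the cubic part $c_3$ of $c$ is a multiple of $(x_1+x_2)^3$.

The part of $\delta f$ of degree 7 is $\theta^3u^6a_1$. It is a multiple of the squarefree form $\delta X^8$, so $a_1=0$. The part of degree 6 is $\theta^3a_0u^6-c_3^2$. It is both a cube and a multiple of the squarefree form $\delta X^7$, so $a_0=c_3=0$. Hence $m=3$ and $c$ is constant. Finally $\nu=\theta^2$ is a non-square and $c/\theta\in\mathbb F_q^*$, which gives row 10.

This proves Theorem 4.1. ∎

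## 5. Type II

**Proposition 5.1.** *If the top homogeneous part of $\mathbf f$ is $c(z\bar z)^kz$, with $k\ge1$ and $c\notin\mathbb F_q$, then $(f_1,f_2)$ is equivalent to a pair of type II.*

*Proof.* Use $z$ and $w=\bar z$ as coordinates, so that bidegrees in (2) now refer to $z$ and $w$. Conjugation interchanges $F_{a,b}$ and $F_{b,a}$. After scaling, $\hat F=F_{k+1,k+1}$, with $\lambda=\bar c/(\bar c-c)$ and $\mu=1-\lambda$. We dehomogenize bihomogeneous polynomials by $x=z_1/z_2$ and $y=w_1/w_2$, and put $T=xy$. Then
$$\hat F=T^{k+1}+1-(\lambda+\mu T^k)x-(\mu+\lambda T^k)y.$$

**Step 1: the factors of $\hat F$.** The polynomial $x\hat F$ is quadratic in $x$ over $\mathbb K[T]$, with coprime coefficients. So $r=2$, and the forms $G_i=\hat F_i$ correspond to its two roots $x\in\mathbb K(T)$. For such a root put $t=c(T^kx-1)/(x-1)$. The equation $\hat F=0$ says that
$$(t-cT^k)x=t-c,\qquad(t-\bar cT^k)y=t-\bar c.$$
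Multiplying gives $H_t(T)=H_t(1)$, where $H_t=X(t-cX^k)(t-\bar cX^k)$. By homogeneity, $\delta H_t$ splits into two factors linear in $t$. Neither is rational, as one sees by putting $x_2=0$.

By Theorem 4.1, $H_t$ belongs to row 3, 4 or 2. In rows 3 and 4 we have $(c+\bar c)^2=(2k+1)c\bar c$, and in row 2 we have $c+\bar c=0$. This leaves three cases.

- **(a)** $k=1$ and $\lambda\mu=1$, with $G_1=T-\mu x-\lambda$ and $G_2=T-\lambda y-\mu$.
- **(b)** $k=2$ and $\lambda\mu=-1$, with $G_1=x(T+\lambda)-\lambda T-1$ and $G_2=y(T+\mu)-\mu T-1$.
- **(c)** $2k+1$ is a power of $p$ and $\lambda=\mu=1/2$, with $G_1=U-xV$ and $G_2=U-yV$. Here $U(T)$ and $V(T)$ are defined by $(1+s)^{k+1}=U(s^2)+sV(s^2)$.

In (c), squaring the defining identity gives $U^2+TV^2=1+T^{k+1}$ and $2UV=1+T^k$, which verifies the factorization. Also $\deg U=\lceil k/2\rceil$ and $\deg V=\lfloor k/2\rfloor$.

**Step 2: first-order deformations.** Consider
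$$F'=\lambda'(x-1)(x^{a-1}y^b-1)+\mu'(y-1)(x^ay^{b-1}-1),$$
of bidegree $(a,b)$ with $a>b$ and $a+b\le2k+1$. Call $F'$ *admissible* if $F'=R_1G_2+R_2G_1$, with bihomogeneous $R_i$ vanishing on the diagonal. The polynomial $(\partial_{w_1}+\partial_{w_2})\hat F$ is non-zero and admissible, of bidegree $(k+1,k)$. We claim that every admissible $F'$ is a scalar multiple of it.

Let $F'\ne0$ be admissible. Both $G_i$ have positive degree in $w$, so $b\ge1$. It suffices to show that $b=k$, and that the admissible polynomials of bidegree $(k+1,k)$ form a space of dimension at most one.

*Case (a).* Here $(a,b)=(2,1)$ and each $R_i$ is a multiple of $x-1$. If $\mu'=0$, then $T-1\in\langle G_1,G_2\rangle_{\mathbb K}$, which is false.

*Case (b).* The $G_i$ have bidegrees $(2,1)$ and $(1,2)$. On $G_1=0$ we have $y=(1-\lambda x)/(x(x-\lambda))$, with poles at $0$ and $\lambda$. If $b=1$, then $G_1\mid F'$. The pole at $0$ forces $\mu'=0$, and then the pole at $\lambda$ forces $\lambda'=0$. So $(a,b)=(3,2)$.

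Now $R_1$ is a polynomial in $x$ of degree at most 2, vanishing at $1$. If both $(y-1)(x^3y-1)$ and $(x-1)(T^2-1)$ were admissible, their ratio on $G_1=0$ would have degree at most 1 in $x$. But this ratio is $x+x^{-1}+2-\lambda$.

*Case (c).* Suppose $\mu'=0$. Parametrize $G_1=0$ near $(1,1)$ by $T=s^2$ and $x=U/V$. Since $U-sV=(1-s)^{k+1}$, we have $x\equiv y\equiv s$ modulo $(s-1)^{k+1}$. So $R_1G_2$ vanishes to order at least $k+2$ at $s=1$. On the other hand, the $p$-part of $a+b-1$ is at most $(2k+1)/3\le k$. So $(x-1)(x^{a-1}y^b-1)$ vanishes to order at most $k+1$. Hence $\mu'\ne0$, which gives the bound on the dimension.

To prove $b=k$, use the chart $w_1=z_2=1$, $z_1=X$, $w_2=Y$. There
$$F'=\lambda'(X-1)(X^{a-1}-Y^b)+\mu'(1-Y)(X^a-Y^{b-1}),$$
with lowest form $-\mu'Y^{b-1}$. The lowest forms of $G_1$ and $G_2$ are the homogenizations of $U$ and $-V$. They are coprime, since $1+T^k$ is squarefree. By Lemma 2.5,
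$$1=S_1U+S_2V,\qquad \deg S_1U,\ \deg S_2V\le b-1.$$
With $T=s^2$ it follows that
$$(S_2+sS_1)(1+s)^{k+1}=J(T)+s,\qquad J=S_2U+TS_1V,\qquad\deg J\le b\le k.$$
Also $T^{k+1}+s=s(1+s)^{2k+1}$. Therefore $J\equiv T^{k+1}$ modulo $(T-1)^{k+1}$, and so $J=T^{k+1}-(T-1)^{k+1}$. This has degree $k$, since $p\nmid k+1$. Hence $b=k$, and the claim is proved.

**Step 3: conclusion.** Both $F_i$ vanish on the diagonal, and hence so do all their bihomogeneous parts. In particular, $F_{k+1,k}$ is admissible. By Step 2, a translation of $\mathbb F_{q^2}$ makes $F_{k+1,k}=0$.

Say that a bihomogeneous part of $F_i$ has *drop* $(j,j')$ if its bidegree is that of $G_i$ minus $(j,j')$. Suppose that some non-zero part has $j\ne j'$, and choose one with $j+j'$ minimal. By conjugation we may assume $j<j'$. Let $R_1,R_2$ be the parts of $F_1,F_2$ with this drop. By minimality,
$$F_{k+1-j,\,k+1-j'}=R_1G_2+R_2G_1.$$
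This is non-zero, because the $G_i$ are coprime and $\deg R_i<\deg G_i$. It is admissible, so by Step 2 it is $F_{k+1,k}$, a contradiction.

Hence $F=\sum_aF_{a,a}$. This means that $\mathbf f(z)=\phi(z\bar z)z$ up to a constant. ∎

We can now put the pieces together.

**Proof of the Main Theorem.** We first check the table. In rows 1–4 and 8, the stated restrictions are necessary and sufficient for every $H_t$ to permute $\mathbb F_q$:

- In row 1, $\Psi=t^{\sigma+1}+at+b$.
- In row 2, $\Psi=t^{\sigma+1}-\nu u^{\tau-1}$.
- In rows 3, 4 and 8, $H_t$ is $((X+t)^3-t^3)/3$, $D_5(X,t)/5$ and $D_7(X,t)$ respectively. Recall that $D_n(X,t)$ permutes $\mathbb F_q$ exactly when $n$ is prime to $q^2-1$ (for $t\neq0$) or to $q-1$ (for $t=0$).

In the other rows $\Psi$ has no rational zero:

- In rows 5, 6 and 7, the discriminant of $\Psi$ in $t$ is respectively
$$\nu(u^2-\nu^{-1})^2,\qquad\nu(u^4-\nu^{-1})^2,\qquad\nu^{-1}\bigl((u^2-\nu)^2-\nu(x_1+x_2)^2\bigr)^2.$$
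Each takes only non-square values.
- In row 9, $\Psi$ is the norm from $\mathbb F_{q^3}$ of $t+\theta u+c\theta^{-1}$, where $\theta^3=\nu$.
- In row 10, $\Psi=(t^2-\nu u^4)^2-\nu(u^2t-c)^2$.

By the criteria in Section 1, all the listed pairs give ovoids.

Conversely, let $O_5(f_1,f_2)$ be an ovoid. By Propositions 3.2, 3.5, 3.6 and 5.1, the pair is equivalent to one of type I or type II. In either case the associated $H_t$ permutes $\mathbb F_q$ for all $t$, and $\deg\Psi\le d+1$. By Lemma 2.2 with $L=x_1-x_2$, the polynomial $\Psi$ has no rational factor. So Theorem 4.1 applies.

For type I, this gives the first alternative. For type II, it gives the second alternative after replacing $\phi(X)$ by $a\phi(a'X)+b$, for suitable $a,a'\in\mathbb F_q^*$ and $b\in\mathbb F_q$. This replacement is an equivalence, because $a'$ is a norm from $\mathbb F_{q^2}$.

Finally, if $f_1=Y+g(X)$, then $B=2$, and Proposition 3.6 gives type I with $\sigma=1$. ∎
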